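\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\DD{\mathbb{D}}
\def\E{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\title{Discriminants of polynomials with real roots and equiangular polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubickas and Pritsker bounded the value of a real-rooted polynomial $f$ of degree $d$ at a point off the real line from below in terms of its discriminant. We strengthen their inequality by showing that the discriminant can be replaced by a suitable power of $\int_\R|f(x)|^{-2/d}\,dx$. The new bound is sharp, and it is strictly better for every polynomial outside an explicit family, with an explicit gain. The comparison of the two bounds proves a conjecture made by Bean in 1994 on the largest area of the region $|G(x,y)|\le1$ for a binary form $G$ of given degree and discriminant. We also prove sharp $L^p$ versions for all $p>1$, and give applications to lemniscates and to discrete energy. The main step is a convexity property of the discriminant as a function of the Schwarz--Christoffel polygon of $f$.
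\end{abstract}

\maketitle

\section{Two extremal problems and their solutions}\label{Main}

This paper concerns polynomials $f(x)=c_d\prod_{k=1}^d(x-x_k)$ of degree $d\ge3$ and their discriminants
$$
\Delta_f=c_d^{2d-2}\prod_{1\le j<k\le d}(x_j-x_k)^2 .
$$
Unless stated otherwise, $c_d>0$ and the roots are real, with $x_1<\dots<x_d$. Following \cite{DP}, we write $K(d,D)$ for the class of such polynomials with $c_d=1$ and $\Delta_f=D$. We call $f$ \emph{regular with center} $c+ai$, where $c\in\R$ and $a>0$, if its roots are the numbers
$$
c+a\tan(\gamma+k\pi/d),\qquad k=0,\dots,d-1,
$$
for some real $\gamma$. The basic example, with center $i$, is
\begin{equation}\label{F}
F(x)=\frac{(x+i)^d+(x-i)^d}{2}.
\end{equation}

The main theorem of Dubickas and Pritsker \cite{DP} states that
\begin{equation}\label{DPbound}
|f(ai)|\ge(2a)^{d/2}d^{-d/(2d-2)}D^{1/(2d-2)}
\end{equation}
for all $f\in K(d,D)$ and $a>0$, with equality only for the regular polynomials with center $ai$. These exist in $K(d,D)$ when $a\le2^{-1+2/d}d^{-1/(d-1)}D^{1/d(d-1)}$. For larger $a$ the minimum of $|f(ai)|$ is attained by a Gegenbauer polynomial; see \cite{DP} and the sequel \cite{DP2}. Since \eqref{DPbound} is attained, a stronger inequality has to use more information about $f$. We use the integral
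$$
\Lambda(f):=\int_\R|f(x)|^{-2/d}\,dx,
$$
which leads to the following question.

\begin{problem}\label{prob1}
Given $d\ge3$ and $D>0$, determine the maximum of $\Lambda(f)$ over $K(d,D)$ and the polynomials that attain it.
\end{problem}

This problem goes back to Bean \cite{B1,B2}, who met it in the study of Thue inequalities. He solved it for $d=3$ and $d=4$, and conjectured that the regular polynomials are extremal for every $d$; see \cite{B2,B3}. Bean and Laugesen \cite{BL} studied the conjecture by means of harmonic measure and evaluated the integral in the regular case. The conjecture is recorded as open in \cite{FM}, and we know of no earlier proof for any $d\ge5$.

To measure how far $f$ is from being regular, put $I_k=(x_k,x_{k+1})$ for $1\le k\le d-1$ and $I_0=\R\setminus[x_1,x_d]$. With $\theta=2\pi/d$, define
\begin{equation}\label{delta}
\ell_k(f):=\int_{I_k}|f(x)|^{-2/d}\,dx,\qquad
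\delta(f):=\sum_{n=2}^{d-2}\frac{1-\cos\theta}{\cos\theta-\cos n\theta}
\,\bigg|\sum_{k=0}^{d-1}\frac{\ell_k(f)}{\Lambda(f)}\,e^{ikn\theta}\bigg|^2 .
\end{equation}
We will see that $\delta(f)$ is the isoperimetric deficit of a polygon, that $0\le\delta(f)<1$, and that $\delta(f)=0$ exactly when $f$ is regular. Let $B$ be the beta function, and set
$$
B_d:=B\Big(\frac12,\frac12-\frac1d\Big),\qquad M_d:=2^{1-2/d}\,d^{1/(d-1)}B_d .
$$
Our main result refines \eqref{DPbound} and solves Problem~\ref{prob1}.

\begin{theorem}\label{Chain}
Let $d\ge3$, $D>0$ and $a>0$. Every $f\in K(d,D)$ satisfies
\begin{equation}\label{chain}
|f(ai)|\ \ge\ 2^{d-1}\Big(\frac{aB_d}{\Lambda(f)}\Big)^{d/2}\ \ge\
(2a)^{d/2}d^{-d/(2d-2)}D^{1/(2d-2)}\,e^{d\,\delta(f)/4}.
\end{equation}
The first inequality is an equality if and only if $f$ is regular with center $ai$. The second is an equality if and only if $f$ is regular, with any center.
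\end{theorem}

The second inequality does not depend on $a$, and can be written as
\begin{equation}\label{second}
D^{1/d(d-1)}\Lambda(f)\le M_d\,e^{-\delta(f)/2}.
\end{equation}
Thus the middle term of \eqref{chain} is strictly larger than the bound \eqref{DPbound} for every $a$ and every $f$ that is not regular. For $d=3$ all polynomials are regular, and the two bounds agree. For $d\ge5$ their ratio is unbounded: if two roots merge while the others stay fixed, then $D\to0$ but $\Lambda(f)$ remains bounded. For $d\ge4$ the order of the remainder is optimal, in that $\delta(f)$ in \eqref{second} cannot be replaced by $c\,\delta(f)^\eta$ with $c>0$ and $\eta<1$.

Without its remainder, \eqref{second} holds for arbitrary complex roots.

\begin{theorem}\label{Complex}
If $f\in\C[x]$ has degree $d\ge3$ and $\Delta_f\ne0$, then
$$
|\Delta_f|^{1/d(d-1)}\Lambda(f)\le M_d ,
$$
with equality if and only if $f$ is a constant multiple of a regular polynomial.
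\end{theorem}

Applied to all real translates of $f$, inequality \eqref{DPbound} bounds the supremum of $y|f(x+iy)|^{-2/d}$ over the upper half-plane $\HH$. The $L^p$ norms of this function with respect to hyperbolic area are given by
$$
J_p(f):=\iint_\HH\big(y\,|f(x+iy)|^{-2/d}\big)^p\,\frac{dx\,dy}{y^2},
$$
which is finite precisely for $p>1$.

\begin{problem}\label{prob2}
Given $p>1$, determine the maximum of $J_p(f)$ when either $\Lambda(f)$ or $\Delta_f$ is prescribed.
\end{problem}

\begin{theorem}\label{Lp}
Let $d\ge3$, $D>0$ and $1<p<\infty$. Every $f\in K(d,D)$ satisfies
\begin{equation}\label{lp}
J_p(f)\le C_{d,p}\Big(\frac{\Lambda(f)}{B_d}\Big)^p\le
C_{d,p}\Big(\frac{2^{(d-1)(d-2)}d^d}{D}\Big)^{p/d(d-1)}e^{-p\,\delta(f)/2},
\end{equation}
where, with $(t)_n=t(t+1)\cdots(t+n-1)$,
\begin{equation}\label{Cdp}
C_{d,p}=2^{2-2p+2p/d}\,\pi\sum_{n=0}^\infty\Big(\frac{(p/d)_n}{n!}\Big)^2B(nd+1,p-1).
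\end{equation}
Each inequality in \eqref{lp} is an equality if and only if $f$ is regular.
\end{theorem}

Taking $p$th roots and letting $p\to\infty$ recovers \eqref{chain}. At the other end of the range, $(p-1)J_p(f)\to\Lambda(f)$ as $p\to1$. So the theorem of Dubickas and Pritsker and the conjecture of Bean are the two endpoints of one family of sharp inequalities.

Our starting point is Bean's observation \cite{B3} that a primitive of $f^{-2/d}$ maps $\HH$ onto an equiangular polygon of perimeter $\Lambda(f)$. In this language the first inequality in \eqref{chain} compares the conformal radius with the perimeter. It can be deduced from Solynin's theorem \cite{So} that the regular $d$-gon has the largest conformal radius among $d$-gons of given area. We prove it directly, together with the case $p\ge2$ of the first inequality in \eqref{lp}, by classical Minkowski averaging. The new ingredient is needed for \eqref{second} and for the range $1<p<2$. We show that $-\log\Delta_f$ and $-J_p(f)$ are convex functions of the polygon when its perimeter is fixed. The idea of looking for this convexity came from the formula of Aurell and Salomonson \cite{AS}, which relates $\Delta_f$ to the determinant of the Laplacian on the polygon. That formula was recently proved by Kalvin \cite{Ka}, who also showed that regular polygons are stationary points of the determinant. No spectral theory is used below.

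Section~\ref{Apps} contains applications to binary forms, lemniscates and discrete energy. In Section~\ref{Conv} we prove a convexity criterion for functions of equiangular polygons, which only requires the signs of certain second derivatives. Section~\ref{Poly} translates our problems into the language of polygons, and Section~\ref{Var} computes the derivatives in question. The results stated in Sections~\ref{Main} and \ref{Apps} are proved in Section~\ref{Proofs}.

\section{Applications}\label{Apps}

For a binary form $G$ of degree $d\ge3$ with discriminant $\Delta_G\ne0$, let $A_G$ be the area of the set $\{(x,y)\in\R^2:|G(x,y)|\le1\}$. Mahler \cite{Ma} showed that if $G$ has integer coefficients and is irreducible, then the number of integer solutions of $|G(x,y)|\le m$ is asymptotic to $A_Gm^{2/d}$ as $m\to\infty$. Bean \cite{B1} proved that $|\Delta_G|^{1/d(d-1)}A_G\le3B(1/3,1/3)=M_3$. The following statement is his conjecture from \cite[Section 3]{B2}.

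\begin{cor}\label{Bean}
Every binary form $G$ of degree $d\ge3$ with complex coefficients and $\Delta_G\ne0$ satisfies
$$
|\Delta_G|^{1/d(d-1)}A_G\le M_d .
$$
Equality holds if and only if $G$ is a complex multiple of a form equivalent under $\mathrm{GL}_2(\R)$ to
$$
G_d^*(X,Y)=\prod_{k=1}^d\Big(X\sin\frac{k\pi}d-Y\cos\frac{k\pi}d\Big).
$$
The sequence $M_d$ decreases to $2\pi$.
\end{cor}

Next, let $E(f)=\{z\in\C:|f(z)|\le1\}$. It is shown in \cite{DP} that a disk contained in $E(f)$, where $f\in K(d,D)$, has radius at most $\frac12d^{1/(d-1)}D^{-1/d(d-1)}$. We can sharpen this bound, and also control the size of the whole lemniscate.

\begin{cor}\label{Lem}
Let $d\ge3$ and $f\in K(d,D)$. Every disk contained in $E(f)$ has radius at most
$\frac12d^{1/(d-1)}D^{-1/d(d-1)}e^{-\delta(f)/2}$, and
$$
\operatorname{area}E(f)\le\frac{M_d^2}{2d\tan(\pi/d)}\,D^{-2/d(d-1)}.
$$
\end{cor}

Finally, let $\tau_d$ be the normalized counting measure of the roots of a monic polynomial $f$. Its logarithmic potential and discrete energy are
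$$
U^{\tau_d}(x)=-\frac{\log|f(x)|}{d},\qquad I[\tau_d]=-\frac{\log\Delta_f}{d(d-1)}.
$$
In \cite{DP} the energy is bounded from below in terms of $U^{\tau_d}(ai)$, which is the mean of the potential against a Poisson kernel. Inequality \eqref{second} gives a bound for the mean against an arbitrary density. It is a discrete analogue of the first Lebedev--Milin inequality.

\begin{cor}\label{Energy}
Let $d\ge3$, and let $w$ be a probability density on $\R$ such that $w\log w$ and $wU^{\tau_d}$ are integrable. Then
$$
I[\tau_d]\ge2\int_\R U^{\tau_d}w\,dx-\int_\R w\log w\,dx-\log M_d+\frac{\delta(f)}2 .
$$
Equality holds if and only if $f$ is regular and $w=|f|^{-2/d}/\Lambda(f)$ almost everywhere.
\end{cor}

\section{A convexity criterion for equiangular polygons}\label{Conv}

Let $\theta=2\pi/d$, $\omega=e^{i\theta}$ and $\nu_k=-i\omega^k$. Indices are read modulo $d$, and $j,k$ are called \emph{distant} if $j-k\not\equiv0,\pm1\pmod d$. For $h\in\R^d$ put
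$$
\Omega(h)=\{w\in\C:\re(\overline{\nu_k}w)<h_k\text{ for all }k\},\qquad
\ell_k(h)=\frac{h_{k-1}-2h_k\cos\theta+h_{k+1}}{\sin\theta}.
$$
Let $\cC$ be the open convex cone on which all $\ell_k$ are positive. For $h\in\cC$, the set $\Omega(h)$ is an equiangular $d$-gon whose $k$th side has outer normal $\nu_k$ and length $\ell_k(h)$. Its perimeter and area are
$$
L(h)=2\tan(\pi/d)\sum_kh_k,\qquad Q(h)=\frac12\sum_kh_k\ell_k(h).
$$
We regard $Q$ as a quadratic form on all of $\R^d$. It has no term $h_jh_k$ with $j,k$ distant. Translating the polygon adds to $h$ a vector from the plane $\cT$ spanned by $(\cos k\theta)_k$ and $(\sin k\theta)_k$. Rotating it by $\omega$ shifts the coordinates of $h$ cyclically.

Let $h^*$ be the vector all of whose coordinates equal $\frac1d\sum_kh_k$. Then $\Omega(h^*)$ is a regular polygon centered at $0$ with the same perimeter as $\Omega(h)$, and $Q(h^*)=L(h)^2/(4d\tan(\pi/d))$. Put $u=h-h^*$ and write $u_k=\sum_{n=1}^{d-1}\hat u_n\omega^{kn}$. Each $\ell_k$ multiplies the $n$th Fourier mode by $2(\cos n\theta-\cos\theta)/\sin\theta$, so
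\begin{equation}\label{Qu}
Q(u)=-\frac d{\sin\theta}\sum_{n=2}^{d-2}(\cos\theta-\cos n\theta)|\hat u_n|^2\le0
\end{equation}
and
\begin{equation}\label{Qt}
Q(h^*+tu)=Q(h^*)\big(1-\delta(h)t^2\big),\qquad\text{where}\quad\delta(h):=-\frac{Q(u)}{Q(h^*)}.
\end{equation}
Hence $0\le\delta(h)<1$, and $\delta(h)=0$ if and only if $u\in\cT$, that is, if and only if $\Omega(h)$ is regular. For $2\le n\le d-2$ we have $|\sum_k\ell_k(h)\omega^{kn}|=2d(\cos\theta-\cos n\theta)|\hat u_n|/\sin\theta$. Substituting this in \eqref{Qu} gives
\begin{equation}\label{deltah}
\delta(h)=\sum_{n=2}^{d-2}\frac{1-\cos\theta}{\cos\theta-\cos n\theta}\,
\bigg|\sum_k\frac{\ell_k(h)}{L(h)}\,\omega^{kn}\bigg|^2 .
\end{equation}

For a symmetric matrix $S$ we write $S[u]=\sum_{j,k}S_{jk}u_ju_k$.

\begin{lemma}\label{Matrix}
Let $d\ge4$. Suppose that the real symmetric $d\times d$ matrix $S$ annihilates $\cT$, and that $S_{jk}\ge0$ for all distant $j,k$. Then there are a positive semidefinite matrix $N$ and a real number $\mu$ such that
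$$
S[u]=N[u]-\mu Q(u),\qquad u\in\R^d.
$$
\end{lemma}

\begin{proof}
Every distant pair can be written as $\{j,j+m\}$ with $2\le m\le d/2$. The linear form
$$
\lambda(u)=u_j\sin((m-1)\theta)-u_{j+1}\sin(m\theta)+u_{j+m}\sin\theta
$$
vanishes on $\cT$. Here $\sin((m-1)\theta)$ and $\sin\theta$ are positive, and $\sin(m\theta)\ge0$. So the matrix of $\lambda^2$ has a positive entry at $\{j,j+m\}$. Its other off-diagonal entries are nonpositive, and they vanish except at $\{j,j+1\}$ and $\{j+1,j+m\}$, where the cyclic distances are $1$ and $m-1$. Subtracting a suitable nonnegative multiple of this matrix from $S$ therefore removes the entry at $\{j,j+m\}$, preserves both hypotheses, and changes no other entry at cyclic distance $m$ or more.

We do this for all distant pairs, in decreasing order of $m$. The sum $N$ of the subtracted matrices is positive semidefinite. The matrix $S'=S-N$ annihilates $\cT$ and vanishes at all distant pairs. Its $k$th row satisfies $S'_{k,k-1}\omega^{-1}+S'_{kk}+S'_{k,k+1}\omega=0$, whence
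$$
S'_{k,k-1}=S'_{k,k+1},\qquad S'_{kk}=-2S'_{k,k+1}\cos\theta .
$$
By symmetry, $S'_{k,k+1}$ does not depend on $k$. Thus $S'[u]$ is a multiple of $Q(u)$.
\end{proof}

In the next result the sign of $\mu$ is determined by the behavior of a function under dilations. We write $\partial_k=\partial/\partial h_k$.

\begin{prop}\label{Criterion}
Let $d\ge4$, and let $W\in C^2(\cC)$ be invariant under translations by $\cT$ and under cyclic shifts. Suppose that $\partial_j\partial_kW\ge0$ for all distant $j,k$, and put $\kappa(h)=-\sum_{j,k}h_jh_k\,\partial_j\partial_kW(h)$. Then for $h\in\cC$, with $u=h-h^*$ and $\delta=\delta(h)$,
$$
W(h)-W(h^*)\ge\delta\int_0^1\frac{(1-t)\,\kappa(h^*+tu)}{1-\delta t^2}\,dt .
$$
\end{prop}

\begin{proof}
For $0\le t\le1$, let $h^t=h^*+tu\in\cC$ and $g(t)=W(h^t)$. By shift invariance, the gradient of $W$ at $h^*$ has equal coordinates, so $g'(0)=0$. Lemma~\ref{Matrix} applies to the Hessian $S$ of $W$ at $h^t$. Evaluating at the vector $h^t$ gives
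$$
-\kappa(h^t)=N[h^t]-\mu Q(h^t)\ge-\mu Q(h^t),
$$
so that $\mu\ge\kappa(h^t)/Q(h^t)$. Evaluating at $u$, and using \eqref{Qu} and \eqref{Qt}, we get
$$
g''(t)=N[u]-\mu Q(u)\ge-\frac{\kappa(h^t)Q(u)}{Q(h^t)}=\frac{\delta\,\kappa(h^t)}{1-\delta t^2}.
$$
The claim follows from $g(1)-g(0)=\int_0^1(1-t)g''(t)\,dt$.
\end{proof}

\section{Polynomials in terms of polygons}\label{Poly}

From now on, $\beta=2/d$ and $\rho(t)=|f(t)|^\beta$ for $t\in\R$. Let $\cP$ be the manifold of pairs $(f,b)$, where $c_d>0$, $x_1<\dots<x_d$ and $b\in\C$. To such a pair we attach the map
$$
\phi(z)=b+c_d^{-\beta}\int_\infty^z\prod_{k=1}^d(\xi-x_k)^{-\beta}\,d\xi,\qquad z\in\overline\HH,
$$
with $\arg(\xi-x_k)\in[0,\pi]$. On $I_k$ we have $\phi'=\omega^k/\rho$. By the Schwarz--Christoffel theorem (see \cite[Chapter 2]{DT}), $\phi$ maps $\HH$ conformally onto $\Omega(h)$, where $h\in\cC$ is given by
\begin{equation}\label{hk}
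h_k=-\im\big(\omega^{-k}\phi(t)\big),\qquad t\in I_k .
\end{equation}
Every $h\in\cC$ arises in this way, from any conformal map of $\HH$ onto $\Omega(h)$ that sends $\infty$ to an interior point of side $0$. We have $\ell_k(h)=\ell_k(f)$ and $L(h)=\Lambda(f)$. Comparing \eqref{delta} with \eqref{deltah}, we see that $\delta(h)=\delta(f)$.

Let $r_h(w)$ be the conformal radius of $\Omega(h)$ at $w$. By the Schwarz lemma, it is the maximum of $|g'(0)|$ over holomorphic maps $g$ from the unit disk $\DD$ into $\Omega(h)$ with $g(0)=w$, and only the conformal maps onto $\Omega(h)$ attain the maximum. In particular, $r_h(w)$ increases with the domain. For $z=x+iy\in\HH$ we have
\begin{equation}\label{radius}
r_h(\phi(z))=2y|\phi'(z)|=2y|f(z)|^{-\beta},
\end{equation}
and a change of variables gives
\begin{equation}\label{Vp}
V_p(h):=\iint_{\Omega(h)}r_h^{\,p-2}\,dA=2^{p-2}J_p(f).
\end{equation}

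\begin{lemma}\label{Dict}
\begin{itemize}
\item[$(i)$] The discriminant of $f$ depends only on $h$. The resulting function $\Delta(h)$ is invariant under translations by $\cT$ and under cyclic shifts, and $\Delta(th)=t^{-d(d-1)}\Delta(h)$ for $t>0$.
\item[$(ii)$] The polynomial $f$ is regular with center $z_0$ if and only if $\Omega(h)$ is a regular polygon with center $\phi(z_0)$.
\item[$(iii)$] The polygon of the polynomial \eqref{F} is regular, and its conformal radius at the center is $2^{\beta-1}$. Moreover, $\Lambda(F)=B_d$, $\Delta_F=2^{(d-1)(d-2)}d^d$ and $J_p(F)=C_{d,p}$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Suppose that the polygons of $f$ and $\tilde f$ differ by a rotation and a translation. Then $|\tilde\phi'|=|(\phi\circ T)'|$ for some real M\"obius map $T(z)=(\alpha_1z+\alpha_2)/(\alpha_3z+\alpha_4)$ of determinant $1$. This means that $\tilde f(z)=\pm(\alpha_3z+\alpha_4)^df(T(z))$, and such a substitution preserves the discriminant. Dilating the polygon by $t$ multiplies $f$ by $t^{-d/2}$, and hence multiplies $\Delta_f$ by $t^{-d(d-1)}$.

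$(ii)$ For $z_0=c+ai$, put $\zeta=(z-z_0)/(z-\overline{z_0})$ and $\psi(\zeta)=\phi(z)$. Then
\begin{equation}\label{psi}
\psi'(\zeta)=\psi'(0)\prod_{k=1}^d(1-\overline{\zeta_k}\zeta)^{-\beta},
\end{equation}
where $\zeta_k$ is the image of $x_k$. The point $c+a\tan s$ is sent to $-e^{2is}$. So $f$ is regular with center $z_0$ exactly when the set $\{\zeta_k\}$ is invariant under multiplication by $\omega$. By \eqref{psi}, this is equivalent to the identity $\psi(\omega\zeta)-\psi(0)=\omega(\psi(\zeta)-\psi(0))$. By uniqueness in the Riemann mapping theorem, the identity holds exactly when $\Omega(h)$ is invariant under the rotation by $\omega$ about $\psi(0)$.

$(iii)$ With $z_0=i$ we have $F(z)=\frac12(z+i)^d(1+\zeta^d)$, so $F$ is regular with center $i$ and $|\psi'(\zeta)|=2^{\beta-1}|1+\zeta^d|^{-\beta}$. This gives the conformal radius. Integration over the unit circle gives $\Lambda(F)=\int_0^\pi|\cos s|^{-\beta}ds=B_d$. Next,
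$$
2^{p-2}J_p(F)=2^{p(\beta-1)}\iint_\DD(1-|\zeta|^2)^{p-2}\big|(1+\zeta^d)^{-p/d}\big|^2\,dA ,
$$
and the binomial series together with Parseval's identity yields \eqref{Cdp}. Finally, $F(\cot s)=\cos(ds)/\sin^ds$. At a root $\cot s_k$, with $0<s_k<\pi$, we therefore have $|F'|=d/\sin^{d-2}s_k$. Since $\prod_k\sin s_k=1/|F(i)|=2^{1-d}$, the product of these values is $2^{(d-1)(d-2)}d^d$.
\end{proof}

The next lemma is a form of the known concavity of the conformal radius under Minkowski addition.

\begin{lemma}\label{Mink}
Let $h\in\cC$ and $w_0,\dots,w_{d-1}\in\Omega(h)$. Then $w=\frac1d\sum_m\omega^{-m}w_m$ lies in $\Omega(h^*)$, and $r_{h^*}(w)\ge\frac1d\sum_mr_h(w_m)$.
\end{lemma}

\begin{proof}
Let $\psi_m$ map $\DD$ conformally onto $\Omega(h)$, with $\psi_m(0)=w_m$ and $\psi_m'(0)=\omega^mr_h(w_m)$. Put $g=\frac1d\sum_m\omega^{-m}\psi_m$. For every $k$,
$$
\re(\overline{\nu_k}g)=\frac1d\sum_m\re(\overline{\nu_{k+m}}\psi_m)<\frac1d\sum_mh_{k+m}=h_k^*,
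$$
so $g$ maps $\DD$ into $\Omega(h^*)$. It remains to note that $g(0)=w$ and $g'(0)=\frac1d\sum_mr_h(w_m)$.
\end{proof}

\section{Moving the sides of the polygon}\label{Var}

The formulas in this section are of Hadamard--Schiffer type. We derive them directly, since the polygons have corners. The map $\cP\to\cC$ given by \eqref{hk} is smooth, because $\phi(t)$ can be computed along a path that avoids the roots. For $1\le k\le d-1$ let
$$
v_k(z)=\frac1\pi\int_{I_k}\frac{\rho(t)}{z-t}\,dt .
$$
This function is holomorphic off $\overline{I_k}$. The integral converges absolutely at every root of $f$, and its values there are real. Let $X_k$ be the smooth vector field on $\cP$ that keeps $c_d$ and $b$ fixed and moves each root $x_m$ with velocity $-v_k(x_m)$.

\begin{lemma}\label{Flow}
We have $X_k\phi=v_k\phi'$ in $\HH$. Moreover, $X_kh_k=1$, and $X_kh_j=0$ for $j\ne k$.
\end{lemma}

\begin{proof}
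Write $v=v_k$. As $\rho$ vanishes at the endpoints of $I_k$, integration by parts gives
$$
v'(z)=\frac1\pi\int_{I_k}\frac{\rho'(t)}{z-t}\,dt
=\frac\beta\pi\sum_m\int_{I_k}\frac{\rho(t)\,dt}{(z-t)(t-x_m)}
=\beta\sum_m\frac{v(z)-v(x_m)}{z-x_m}.
$$
Since $\phi''/\phi'=-\beta\sum_m(z-x_m)^{-1}$, it follows that
\begin{equation}\label{logphi}
X_k\log\phi'=-\beta\sum_m\frac{v(x_m)}{z-x_m}=v'+v\,\frac{\phi''}{\phi'}.
\end{equation}
Hence $X_k\phi'=(v\phi')'$. Both $X_k\phi$ and $v\phi'$ vanish at infinity, so they are equal. By \eqref{hk}, we get $X_kh_j=-\im v(t+i0)/\rho(t)$ for $t\in I_j$. Finally, $\im v(t+i0)$ equals $-\rho(t)$ on $I_k$ and vanishes on the other $I_j$.
\end{proof}

Changing $b$ moves $h$ along $\cT$, and $\cT$ contains vectors with nonzero $0$th coordinate. Together with Lemma~\ref{Flow}, this shows that $\cP\to\cC$ is a surjective submersion. Therefore a smooth function on $\cP$ that depends only on $h$ is a smooth function of $h$, and $X_k$ acts on it as $\partial_k$. This applies to $\Delta$. It also applies to $V_p$ for $p>1$. Indeed, after a partition of unity and a real translation of the variable near each root, the singular factor $y^{p-2}|z-x_k|^{-\beta p}$ in the integral $J_p$ no longer depends on the parameters, and one may differentiate under the integral sign.

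A cyclic shift takes any distant pair into $\{1,\dots,d-1\}$. So let $j,k$ be distant indices in this range. Then $\overline{I_j}$ and $\overline{I_k}$ are disjoint, and $v=v_j$ is real and analytic on a real neighborhood of $\overline{I_k}$. Denote by $\cD$ the derivative along the flow of $X_j$ when the auxiliary points $z\in\HH$ and $t\in I_k$ also move, with velocities $-v(z)$ and $-v(t)$. By Lemma~\ref{Flow} and \eqref{logphi},
\begin{equation}\label{material}
\cD\phi(z)=0,\qquad\cD\log\phi'(z)=v'(z),\qquad\cD\log\rho(t)=-v'(t).
\end{equation}
For a function $g$ on $I_k$ depending on $f$, we have $\cD g=X_jg-vg'$, and so
\begin{equation}\label{comm}
\cD(g')=(\cD g)'+v'g'.
\end{equation}
The endpoints of $I_k$ move with the same smooth velocity field as its interior points. Changing variables by the flow, we obtain
\begin{equation}\label{transport}
X_j\int_{I_k}g\,dt=\int_{I_k}(\cD g-v'g)\,dt
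\end{equation}
whenever $g$ is the product of $\big((t-x_k)(x_{k+1}-t)\big)^{\beta-1}$ and a function that is smooth in $t$ and the parameters near $\overline{I_k}$. Differentiation under the integral sign is allowed because the flow multiplies the singular factor by a smooth positive function.

\begin{lemma}\label{HessD}
For distant $j,k\in\{1,\dots,d-1\}$,
$$
\partial_j\partial_k\log\Delta=-\frac{3d(d-2)}{\pi^2}\int_{I_k}\int_{I_j}\frac{\rho(s)\rho(t)}{(t-s)^4}\,ds\,dt<0 .
$$
\end{lemma}

\begin{proof}
Put $\sigma=f'/f$ and $q=f''/f=\sigma'+\sigma^2$. By the definition of $X_k$,
$$
\partial_k\log\Delta=-2\sum_{m<n}\frac{v_k(x_m)-v_k(x_n)}{x_m-x_n}
=\frac2\pi\sum_{m<n}\int_{I_k}\frac{\rho(t)\,dt}{(t-x_m)(t-x_n)}=\frac1\pi\int_{I_k}\rho q\,dt .
$$
We now apply $X_j$, with $v=v_j$. Since $\beta\sigma=(\log\rho)'$, equations \eqref{material} and \eqref{comm} give
$$
\cD\sigma=-\frac{v''}\beta+v'\sigma,\qquad
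\cD(\sigma')=-\frac{v'''}\beta+v''\sigma+2v'\sigma'.
$$
Therefore
$$
\cD(\rho q)-v'\rho q=\rho\,(\cD q-2v'q)=-\frac{\rho v'''}\beta+\Big(1-\frac2\beta\Big)\rho\sigma v''.
$$
We have $\rho\sigma=\rho'/\beta$, and $\rho$ vanishes at the endpoints of $I_k$. So \eqref{transport} and an integration by parts yield
$$
\partial_j\partial_k\log\Delta=\frac{2(1-\beta)}{\pi\beta^2}\int_{I_k}\rho v'''\,dt .
$$
To finish, insert $2(1-\beta)/\beta^2=d(d-2)/2$ and $v'''(t)=-\frac6\pi\int_{I_j}\rho(s)(t-s)^{-4}\,ds$.
\end{proof}

\begin{lemma}\label{Hessr}
If $j,k$ are distant, $0<\alpha\le1$ and $w\in\Omega(h)$, then $\partial_j\partial_k\big(r_h(w)^{-\alpha}\big)\le0$.
\end{lemma}

\begin{proof}
After a rotation we may assume that $j,k\in\{1,\dots,d-1\}$. Fix $w$, and let $z=x+iy=\phi^{-1}(w)$ and $R=\log r_h(w)$. By Lemma~\ref{Flow}, the point $z$ moves with velocity $-v_k(z)$ under $X_k$. Using \eqref{radius} and \eqref{logphi}, we find that
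$$
\partial_kR=-\frac{\im v_k(z)}y+\re v_k'(z)=\frac2\pi\int_{I_k}\frac{y^2\rho(t)}{|z-t|^4}\,dt .
$$
Let $g$ be the last integrand, and let $v=v_j$. By \eqref{material},
\begin{align*}
\frac{\cD g-v'g}g&=-2v'(t)-\frac{2\im v(z)}y+4\re\frac{v(z)-v(t)}{z-t}\\
&=\frac2\pi\int_{I_j}\Big|\frac1{t-s}-\frac1{z-s}\Big|^2\rho(s)\,ds
=\frac2\pi\int_{I_j}\frac{|z-t|^2\rho(s)}{(t-s)^2|z-s|^2}\,ds .
\end{align*}
Hence \eqref{transport} gives
$$
\partial_j\partial_kR=\frac4{\pi^2}\int_{I_k}\int_{I_j}
\frac{y^2\rho(s)\rho(t)}{(t-s)^2|z-s|^2|z-t|^2}\,ds\,dt .
$$
Twice the area of the triangle with vertices $s,t,z$ equals $y|t-s|$ and is at most $|z-s||z-t|$. Using this to bound $(t-s)^{-2}$ from below, we get $\partial_j\partial_kR\ge\partial_jR\,\partial_kR\ge0$. Thus
$$
\partial_j\partial_ke^{-\alpha R}=\alpha e^{-\alpha R}\big(\alpha\,\partial_jR\,\partial_kR-\partial_j\partial_kR\big)\le0 .\qedhere
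$$
\end{proof}

\section{Proofs}\label{Proofs}

\subsection{Proofs for Section~\ref{Main}}
Throughout, $h\in\cC$ corresponds to $f$, and $\delta=\delta(h)=\delta(f)$. By Lemma~\ref{Dict}$(ii)$, $\delta=0$ if and only if $f$ is regular. By Lemma~\ref{Dict}$(iii)$, $\Omega(h^*)$ is a translate of the polygon of $F$ dilated by the factor $\Lambda(f)/B_d$. Consequently,
\begin{equation}\label{star}
r_{h^*}(0)=\frac{2^{\beta-1}\Lambda(f)}{B_d},\qquad
\Delta(h^*)^{1/d(d-1)}=\frac{M_d}{\Lambda(f)},\qquad
V_p(h^*)=2^{p-2}C_{d,p}\Big(\frac{\Lambda(f)}{B_d}\Big)^p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Chain}]
We begin with \eqref{second}. Let
$$
W(h)=-\frac{\log\Delta(h)}{d(d-1)}.
$$
In view of \eqref{star}, we have to show that $W(h)-W(h^*)\ge\delta/2$. If $\delta=0$, which is always the case for $d=3$, then $h-h^*\in\cT$ and both sides vanish. Let $\delta>0$. By Lemmas~\ref{Dict}$(i)$ and \ref{HessD}, $W$ satisfies the hypotheses of Proposition~\ref{Criterion}. Since $W(th)=W(h)+\log t$, we have $\kappa\equiv1$. Hence
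$$
W(h)-W(h^*)\ge\delta\int_0^1\frac{1-t}{1-\delta t^2}\,dt>\frac\delta2 .
$$
This proves the second inequality in \eqref{chain}, with its case of equality.

If $d\ge4$, $h^*$ is fixed, and $u=h-h^*$ is small and orthogonal to $\cT$, then $W(h)-W(h^*)=O(|u|^2)=O(\delta)$ by \eqref{Qu}. This justifies the remark on the order of the remainder.

For the first inequality, apply Lemma~\ref{Mink} with all $w_m$ equal to $\phi(ai)$. Then $w=0$, and by \eqref{radius} and \eqref{star},
$$
2a|f(ai)|^{-\beta}=r_h(\phi(ai))\le r_{h^*}(0)=2^{\beta-1}\Lambda(f)/B_d ,
$$
which is the required bound. If $f$ is regular with center $ai$, equality holds by Lemma~\ref{Dict}$(ii)$.

Conversely, suppose that equality holds. In the proof of Lemma~\ref{Mink} we now have $\psi_m(\zeta)=\psi_0(\omega^m\zeta)$, so that $g'(\zeta)=\frac1d\sum_m\psi_0'(\omega^m\zeta)$. By the Schwarz lemma, $g$ maps $\DD$ conformally onto $\Omega(h^*)$. Therefore
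$$
\int_{|\zeta|=1}\Big|\frac1d\sum_m\psi_0'(\omega^m\zeta)\Big|\,|d\zeta|=L(h^*)=L(h)
=\frac1d\sum_m\int_{|\zeta|=1}|\psi_0'(\omega^m\zeta)|\,|d\zeta| .
$$
It follows that $\psi_0'(\omega\zeta)$ and $\psi_0'(\zeta)$ have the same argument almost everywhere on the circle. By \eqref{psi}, $\psi_0'/|\psi_0'|$ has jumps exactly at the preimages of the vertices. These preimages are thus invariant under multiplication by $\omega$, which means that $f$ is regular with center $ai$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Complex}]
Bean \cite{B1} reduced this problem to real roots by a maximum principle. We give a short version of that reduction. The quantity in question does not change when $f$ is multiplied by a nonzero constant, so we take $f$ monic. If all roots are real, the result follows from \eqref{second}.

Suppose that the roots are $z_1,\dots,z_d$ and that $z_1\notin\R$. Let $Y_1,\dots,Y_d$ be independent standard Cauchy random variables, and put
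$$
T_k=\re z_k+|\im z_k|\,Y_k,\qquad f_T(x)=\prod_{k=1}^d(x-T_k).
$$
For real $s,t$, not both zero, the Poisson formula gives $\E\log|s+tY_1|=\log|s+it|$. Hence $\E\log|x-T_k|=\log|x-z_k|$ for real $x\ne z_k$. Also, $T_j-T_k$ has the same law as $\re(z_j-z_k)+(|\im z_j|+|\im z_k|)Y_1$, so that $\E\log|T_j-T_k|\ge\log|z_j-z_k|$.

Let $g_T(x)=\Delta_{f_T}^{1/d(d-1)}|f_T(x)|^{-\beta}$. For every real $x$ with $f(x)\ne0$, Jensen's inequality gives
$$
|\Delta_f|^{1/d(d-1)}|f(x)|^{-\beta}\le\exp\E\log g_T(x)<\E\,g_T(x).
$$
The last inequality is strict because $g_T(x)\to\infty$ as $T_1\to x$, so that $g_T(x)$ is not almost surely constant. Almost surely $f_T$ has distinct real roots, and then $\int_\R g_T\,dx\le M_d$ by \eqref{second}. Integrating in $x$, we conclude that $|\Delta_f|^{1/d(d-1)}\Lambda(f)<M_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lp}]
The second inequality in \eqref{lp} is the $p$th power of \eqref{second}. By \eqref{Vp} and \eqref{star}, the first one says that $V_p(h)\le V_p(h^*)$. Equality is clear when $\delta=0$. So we assume that $\delta>0$, in particular $d\ge4$, and prove strict inequality.

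For $p=2$ we have $V_2=Q$, and the claim is \eqref{Qt}.

Let $p>2$, and let $E_t(h)$ be the open set $\{w\in\Omega(h):r_h(w)>t\}$. By Lemma~\ref{Mink}, $E_t(h^*)$ contains the Minkowski average $\frac1d\sum_m\omega^{-m}E_t(h)$. The Brunn--Minkowski inequality gives $\operatorname{area}E_t(h)\le\operatorname{area}E_t(h^*)$. This is strict for small $t$, since the two sides tend to $Q(h)<Q(h^*)$ as $t\to0$. Multiplying by $(p-2)t^{p-3}$ and integrating over $t>0$ proves the claim.

Let $1<p<2$ and $\alpha=2-p$. We apply Proposition~\ref{Criterion} to $W=-V_p$, which is smooth and has the required invariance. It is homogeneous of degree $p$, so $\kappa=p(p-1)V_p>0$. The proposition will give $V_p(h)<V_p(h^*)$ once we show that $\partial_j\partial_kV_p\le0$ on $\cC$ for distant $j,k$.

Take any point of $\cC$ and a small $\varepsilon>0$. For $m,n\in\{0,1\}$, let $\Omega_{mn}$ be the polygon obtained by adding $m\varepsilon$ to the $j$th coordinate and $n\varepsilon$ to the $k$th. Let $r_{mn}$ be its conformal radius. We have $\Omega_{10}\cap\Omega_{01}=\Omega_{00}$ and $\Omega_{10}\cup\Omega_{01}\subset\Omega_{11}$. Since $Q$ has no term $h_jh_k$, the two sets in the last inclusion have the same area. The mixed second difference of $V_p$ therefore equals
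$$
\iint_{\Omega_{00}}\big(r_{11}^{-\alpha}-r_{10}^{-\alpha}-r_{01}^{-\alpha}+r_{00}^{-\alpha}\big)\,dA
+\iint_{\Omega_{10}\setminus\Omega_{00}}\big(r_{11}^{-\alpha}-r_{10}^{-\alpha}\big)\,dA
+\iint_{\Omega_{01}\setminus\Omega_{00}}\big(r_{11}^{-\alpha}-r_{01}^{-\alpha}\big)\,dA .
$$
The first integrand is nonpositive by Lemma~\ref{Hessr}. The other two are nonpositive because the conformal radius increases with the domain. Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{Apps}}

\begin{proof}[Proof of Corollary~\ref{Bean}]
The quantity $|\Delta_G|^{1/d(d-1)}A_G$ is invariant under $\mathrm{GL}_2(\R)$, so we may assume that $G(1,0)\ne0$. Then $f(x)=G(x,1)$ has degree $d$ and $\Delta_f=\Delta_G$. In polar coordinates,
$$
A_G=\int_0^\pi|G(\cos s,\sin s)|^{-2/d}\,ds=\Lambda(f),
$$
and Theorem~\ref{Complex} gives the inequality.

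The zero set of $G_d^*$ consists of $d$ lines at equal angles. Every element of $\mathrm{GL}_2(\R)$ is a product of an upper triangular matrix and a rotation. Hence the images of these lines have the form $x=(c+a\tan(\gamma+k\pi/d))y$ with $a>0$, provided none of them is the line $y=0$, and all such systems occur. This identifies the extremal forms.

Finally, $M_d=2d^{1/(d-1)}\int_0^\pi|2\cos s|^{-\beta}ds$ with $\beta=2/d$. The integral is a convex function of $\beta$, with value $\pi$ and derivative $0$ at $\beta=0$. So it decreases to $\pi$ as $d$ grows, while $d^{1/(d-1)}$ decreases to $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Lem}]
The set $E(f)$ is closed and symmetric about $\R$. If it contains a disk of radius $r$, then it contains a point $c+ai$ with $a\ge r$. Applying \eqref{chain} to $f(x+c)$, which has the same $D$ and $\delta$ as $f$, gives the bound on $r$. Since $|f|^{-4/d}\ge1$ on $E(f)$,
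$$
\operatorname{area}E(f)\le2J_2(f)=2Q(h)\le2Q(h^*)=\frac{\Lambda(f)^2}{2d\tan(\pi/d)},
$$
and it remains to use \eqref{second}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Energy}]
Inequality \eqref{second} states that $I[\tau_d]\ge\log\Lambda(f)-\log M_d+\delta/2$, with equality exactly for regular $f$. Since $e^{2U^{\tau_d}}=|f|^{-2/d}$, Jensen's inequality gives
$$
\int_\R\big(2U^{\tau_d}-\log w\big)\,w\,dx\le\log\Lambda(f),
$$
with equality exactly when $w=|f|^{-2/d}/\Lambda(f)$ almost everywhere. Combining the two inequalities proves the corollary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} E. Aurell and P. Salomonson, \emph{On functional determinants of Laplacians in polygons and simplicial complexes}, Comm. Math. Phys. \textbf{165} (1994), 233--259.

\bibitem{B1} M. A. Bean, \emph{An isoperimetric inequality for the area of plane regions defined by binary forms}, Compositio Math. \textbf{92} (1994), 115--131.

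\bibitem{B2} M. A. Bean, \emph{An isoperimetric inequality related to Thue's equation}, Bull. Amer. Math. Soc. \textbf{31} (1994), 204--207.

\bibitem{B3} M. A. Bean, \emph{Binary forms, hypergeometric functions and the Schwarz--Christoffel mapping formula}, Trans. Amer. Math. Soc. \textbf{347} (1995), 4959--4983.

\bibitem{BL} M. A. Bean and R. S. Laugesen, \emph{Binary forms, equiangular polygons and harmonic measure}, Rocky Mountain J. Math. \textbf{30} (2000), 15--62.

\bibitem{DT} T. A. Driscoll and L. N. Trefethen, \emph{Schwarz--Christoffel Mapping}, Cambridge Univ. Press, Cambridge, 2002.

\bibitem{DP} A. Dubickas and I. Pritsker, \emph{Extremal problems for polynomials with real roots}, arXiv:1901.07324.

\bibitem{DP2} A. Dubickas and I. Pritsker, \emph{Weighted Fekete points on the real line and the unit circle}, arXiv:1902.08348.

\bibitem{FM} J. Fang and A. Mosunov, \emph{A lower bound for the area of the fundamental region of a binary form}, arXiv:2212.08752.

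\bibitem{Ka} V. Kalvin, \emph{Determinants of Dirichlet and Neumann Laplacians on constant curvature surfaces with geodesic polygonal boundary}, arXiv:2610.35383.

\bibitem{Ma} K. Mahler, \emph{Zur Approximation algebraischer Zahlen III}, Acta Math. \textbf{62} (1934), 91--166.

\bibitem{So} A. Yu. Solynin, \emph{Solution of the P\'olya--Szeg\H{o} isoperimetric problem}, Zap. Nauchn. Sem. LOMI \textbf{168} (1988), 140--153.

\end{thebibliography}

\end{document}
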